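\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\Em}{\mathbb{E}_{\mu_t^N}}
\newcommand{\tH}{\tilde{H}_N}
\newcommand{\type}{\operatorname{type}}

\begin{document}

\title{Hydrodynamics of the zero range process on a randomly oriented graph without block estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the quenched hydrodynamic limit, due to Bal\'azs and Maxey-Hawkins, of the zero range process on a two-lane torus with a random divergence-free orientation. We keep their tiled local equilibrium measure, but use no one block estimate, equivalence of ensembles, large deviation principle or spectral gap.

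The main step is to write the entropy production in terms of the effect of adding one particle, by means of the Stein kernel of the one-site distribution. A single summation by parts along the whole graph then bounds it by squares of sums of independent variables, and Gronwall's inequality finishes the argument. The environment only enters through one law of large numbers, and the jump rate may have any growth up to linear.
\end{abstract}

\section{Introduction}

The entropy method of Guo, Papanicolaou and Varadhan \cite{gpv} and the relative entropy method of Yau \cite{yau} both derive hydrodynamic limits by replacing microscopic jump rates with a function of the density in a large block. Justifying this replacement, and estimating what is left afterwards, usually takes up most of the proof. Accounts of both methods can be found in Kipnis and Landim \cite{kl} and in the notes of Sethuraman \cite{seth}.

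Bal\'azs and Maxey-Hawkins \cite{bm} carried out Yau's method for a zero range process on a randomly oriented graph with two lanes. The model is neither reversible nor of gradient type, and its quenched hydrodynamic limit is a nonlinear heat equation. They cut the graph into \emph{tiles} and use a local equilibrium measure whose density is constant on each tile, which removes the non-gradient terms. The rest of their proof needs
\begin{itemize}
 \item a one block estimate, proved by compactness for each possible shape of a block,
 \item the equivalence of ensembles,
 \item several replacements between averages over tiles and over vertices, and a coupling of two local equilibrium measures,
 \item the Laplace--Varadhan lemma with a truncation, and a comparison with the large deviation rate function.
\end{itemize}
In this paper we prove their theorem with the same tiles and without any of these four ingredients.

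The new point is a way of writing the entropy production. Let $f$ be the density of the law of the process with respect to local equilibrium, and let $f_v$ be $f$ evaluated with one extra particle at the vertex $v$. Both the dynamics and the motion of the reference measure contribute multiples of $f_v-f$, so that the entropy production is the expectation of
\[ \sum_v u_v(\omega_v)\,(f_v-f) \]
for explicit functions $u_v$ of one occupation number. The Dirichlet form controls the differences of $f_v$ between neighbouring vertices, and allows us to replace $f_v$ by its average over the \emph{whole} graph. What remains is a product of two sums of independent variables. The first is centred, and the second is nearly centred because of the hydrodynamic equation. The entropy inequality bounds such a product by the entropy itself. There is no intermediate scale, and the only cutoff is on the total number of particles, which is conserved.

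The strategy of spending the Dirichlet form to reach a quadratic expression, and then using Gaussian concentration, is that of Jara and Menezes \cite{jm1,jm2}. They also observed that in one dimension the averages can be taken over macroscopic distances. They work with exclusion dynamics, where the entropy production is already a polynomial with no linear part in the centred occupation variables. For a general zero range rate there is no such polynomial structure, and we obtain a substitute from the discrete Stein kernel. This is the $w$-function of Cacoullos and Papathanasiou \cite{cp}; see Ley and Swan \cite{ls} for Stein operators obtained, as here, by differentiating in a parameter. The tiles are taken from \cite{bm}, where they were inspired by the corrected local equilibria of Funaki, Uchiyama and Yau \cite{fuy} and Komoriya \cite{kom}.

Marahrens, Menegaki and Mouhot \cite{mmm} avoid block estimates for translation invariant zero range processes by a different route, based on coupling and a Poincar\'e inequality. They assume that the rate $g$ is Lipschitz and that $g(k+k_0)-g(k)\ge c>0$ for some $k_0$ and all $k$, which excludes the sublinear rates of \cite{bm}. Their method also covers two dimensions, whereas our summation by parts relies on the graph being essentially one dimensional.

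We now recall the graph. Let $N\ge3$ and $\T_N=\mathbb Z/N\mathbb Z=\{1,\dots,N\}$. The vertex set is $V_N=\T_N\times\{-1,1\}$, and a \emph{site} $x\in\T_N$ carries the two vertices $(x,\pm1)$. Each of them is joined to both vertices of site $x+1$. These four edges are oriented according to one of three \emph{figures}, whose number is denoted by $\type(x)$:
\[
\begin{array}{c|ll|ll}
\type(x)&\multicolumn{2}{c|}{\text{arrows to the right}}&\multicolumn{2}{c}{\text{arrows to the left}}\\ \hline
1&(x,1)\to(x+1,1)&(x,-1)\to(x+1,-1)&(x+1,1)\to(x,-1)&(x+1,-1)\to(x,1)\\
2&(x,1)\to(x+1,1)&(x,-1)\to(x+1,1)&(x+1,-1)\to(x,1)&(x+1,-1)\to(x,-1)\\
3&(x,1)\to(x+1,1)&(x,1)\to(x+1,-1)&(x+1,1)\to(x,-1)&(x+1,-1)\to(x,-1)
\end{array}
\]
A sequence of figures is \emph{admissible} if $\type(x)=2$ exactly when $\type(x+1)=3$. In that case two arrows enter and two arrows leave every vertex.

Section \ref{sc:2} defines the environment, the process and the reference measures, and Section \ref{sc:3} states the theorem. Its proof occupies Section \ref{sc:4}, apart from the summation by parts, which is carried out in Section \ref{sc:5}.

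\section{Notation and definitions}\label{sc:2}

The environment is a random admissible sequence $\sigma\in\{1,2,3\}^{\mathbb N}$ with law $\mathcal P$, and we assume
\begin{itemize}
 \item[\textbf{(G1)}] $\mathcal P$ is ergodic under the shift.
\end{itemize}
The figures on $\T_N$ are $\sigma_1,\dots,\sigma_N$, with at most the last two changed to make the cyclic sequence admissible. Call the site $x$ a \emph{centre} if $\type(x)\ne3$, and let $c_x$ be the indicator of this. The number of centres is $T_N=\sum_xc_x\ge N/2$. By the ergodic theorem there is a constant $\kappa\in[1,2]$ such that, $\mathcal P$-almost surely,
\begin{equation}\label{eq:env}
 \max_{j\le N}\Big|\sum_{x=1}^j(\kappa c_x-1)\Big|=o(N),\qquad\text{and in particular}\qquad \frac N{T_N}\to\kappa .
\end{equation}
From now on we fix an environment satisfying \eqref{eq:env}.

The \emph{tile} of a centre $x$ consists of $(x,\pm1)$, together with $(x+1,1)$ if $\type(x)=2$ and $(x-1,-1)$ if $\type(x-1)=3$. The tiles partition $V_N$. Number them modulo $T_N$ in the order of their centres. Let $k_v$ be the number of the tile containing $v$, and set $z_v=k_v/T_N\in\T=\mathbb R/\mathbb Z$. For $v=(x,\pm1)$ the number $k_v$ is within $1$ of $c_1+\dots+c_x$, so \eqref{eq:env} gives
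\begin{equation}\label{eq:pos}
 \max_{v=(x,\pm1)}\operatorname{dist}(z_v,x/N)\to0 .
\end{equation}
The tiles have the following property.
\begin{itemize}
 \item[\textbf{(T)}] If $v$ lies on a centre, the two arrows entering $v$ come from tiles $k_v-1$ and $k_v+1$. Otherwise both come from tile $k_v$.
\end{itemize}
Indeed, by the table, a vertex on a centre $x$ receives one arrow from each side. The left one comes from the centre $x-1$ if $\type(x-1)=1$, and from $(x-1,1)$, in the tile of $x-2$, if $\type(x-1)=3$. The right one comes from the centre $x+1$ if $\type(x)=1$, and from $(x+1,-1)$, in the tile of $x+2$, if $\type(x)=2$. If $x$ is not a centre, then $(x,1)$ receives both arrows from the centre $x-1$, and $(x,-1)$ receives both from the centre $x+1$.

We list the $n=2N$ vertices lane by lane:
\begin{equation}\label{eq:path}
 (v_1,\dots,v_n)=\big((1,1),\dots,(N,1),(1,-1),\dots,(N,-1)\big).
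\end{equation}
Consecutive vertices of this list are joined by an arrow in one direction or the other.

Let $\mathbb N_0=\mathbb N\cup\{0\}$ and $\Omega_N=\mathbb N_0^{V_N}$, and let $\delta_v$ be the configuration consisting of one particle at $v$. The jump rate $g$ is nondecreasing, with $g(0)=0<g(1)$, and satisfies
\[ \textbf{(LG)}\qquad g(k)\le Bk\quad\text{for some $B$ and all $k$.} \]
The generator of the zero range process is the following sum over arrows:
\[ L_NF(\omega)=\sum_{v\to y}g(\omega_v)\big(F(\omega-\delta_v+\delta_y)-F(\omega)\big). \]
We write $\mu_t^N$ for the law at time $tN^2$ of the process started from $\mu^N$.

Put $g(k)!=g(1)\cdots g(k)$ and $Z(s)=\sum_{k\ge0}s^k/g(k)!$. For each $\varrho>0$ there is a unique $\Phi(\varrho)$ inside the radius of convergence of $Z$ such that
\[ \nu^1_\varrho(k)=\frac{\Phi(\varrho)^k}{Z(\Phi(\varrho))\,g(k)!},\qquad k\in\mathbb N_0, \]
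has mean $\varrho$. The function $\Phi$ is smooth and $\Phi'>0$; see \cite[Section 2.3]{kl}. Directly from the formula,
\begin{equation}\label{eq:one}
 g(k+1)\,\nu^1_\varrho(k+1)=\Phi(\varrho)\,\nu^1_\varrho(k),\qquad
 \partial_\varrho\log\nu^1_\varrho(k)=\frac{\Phi'(\varrho)}{\Phi(\varrho)}\,(k-\varrho).
\end{equation}
In particular the mean of $g$ is $\Phi(\varrho)$. Also, for every $K$ there is $\theta>0$ with
\begin{equation}\label{eq:exp}
 \sup_{\varrho\le K}\sum_ke^{\theta k}\nu^1_\varrho(k)\le Z\big(e^\theta\Phi(K)\big)<\infty .
\end{equation}
Let $\nu_\varrho$ be the product of copies of $\nu^1_\varrho$ over $\mathbb Z\times\{-1,1\}$. Given a profile $\rho(t,\cdot)$ on $\T$, the usual and the tiled local equilibrium measures are
\[ \nu^N_t=\bigotimes_{(x,\pm1)\in V_N}\nu^1_{\rho(t,x/N)},\qquad \tilde\nu^N_t=\bigotimes_{v\in V_N}\nu^1_{\rho(t,z_v)} . \]
With $H(\mu|\nu)=\sum_\omega\mu(\omega)\log(\mu(\omega)/\nu(\omega))$, we set
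\[ H_N(t)=H(\mu^N_t|\nu^N_t),\qquad \tH(t)=H(\mu^N_t|\tilde\nu^N_t). \]

\section{Results}\label{sc:3}

Let $\rho_0\in C^2(\T)$ satisfy $0<K_1\le\rho_0\le K_2$, and let $\rho$ be the solution of
\begin{equation}\label{eq:pde}
 \partial_t\rho=\kappa\,\partial_x^2\Phi(\rho)\quad\text{on }(0,\infty)\times\T,\qquad\rho(0,\cdot)=\rho_0 .
\end{equation}
By classical parabolic theory \cite{lsu}, $\rho$ is continuous on $[0,\infty)\times\T$, smooth for $t>0$, and takes values in $[K_1,K_2]$. The only other property we use is that $\partial_t\rho$ is bounded on $(0,t_0]\times\T$ for every $t_0$; see Remark \ref{rm:pde}.

Below, $\tau_j$ is the horizontal shift by $j$, and a \emph{cylinder function} is one that depends on finitely many occupation numbers.

\begin{theorem}\label{tm:1}
Assume \textbf{(G1)}, and let $g$ be nondecreasing with $g(0)=0<g(1)$ and satisfy \textbf{(LG)}. For $\mathcal P$-almost every environment the following holds. If $H_N(0)=o(N)$, then for every $t\ge0$, every $\phi\in C(\T)$ and every bounded cylinder function $\psi$,
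\[ \lim_{N\to\infty}\Em\bigg|\frac1N\sum_{j\in\T_N}\phi(j/N)\,\psi(\tau_j\omega)-\int_\T\phi(x)\,\E_{\nu_{\rho(t,x)}}[\psi]\,\mathrm dx\bigg|=0 . \]
\end{theorem}

This contains \cite[Theorem 3.1]{bm}, where $\psi$ is also a cylinder function, as specified in the proof there. That theorem assumes $g(k)/k\to0$, which implies \textbf{(LG)}. It also has a second condition (G2) on the environment, that every possible pattern of tiles occurs infinitely often, which we do not need.

\begin{remark}\label{rm:pde}
In \cite{bm} the solution is taken to be smooth up to $t=0$, and then $\partial_t\rho$ is clearly bounded. The bound holds for every $\rho_0\in C^2(\T)$ as above. Put $p=\Phi(\rho)$ and define $a$ by $a(\Phi(\varrho))=\kappa\Phi'(\varrho)$. Then $q=\partial_tp$ solves
\[ \partial_tq=a(p)\,\partial_x^2q+\frac{a'(p)}{a(p)}\,q^2 . \]
For smooth $\rho_0$ the maximum principle bounds $|q|$ on an initial time interval, with the bound and the interval depending only on $\Phi$, $K_1$, $K_2$ and a bound on $\|\rho_0\|_{C^2}$. Mollifying $\rho_0$ and using the $L^1$ contraction property of \eqref{eq:pde} transfers this Lipschitz bound in time to $C^2$ data. After the initial interval $\rho$ is smooth.
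\end{remark}

\section{Relative entropy method}\label{sc:4}

\subsection{Outline of proof}\label{sc:4.1}

After discarding configurations with too many particles, we prove that
\[ \partial_t\tH(t)\le C\big(1+\tH(t)+N\varepsilon_N(t)^2\big), \]
where $\varepsilon_N(t)\to0$ is an error coming from \eqref{eq:env}. Section \ref{sc:4.2} computes the entropy production, Section \ref{sc:4.3} bounds it by squares of sums of independent variables, and Section \ref{sc:4.4} bounds these squares by the entropy. Gronwall's inequality then gives $\tH(t)=o(N)$, and the theorem follows in Section \ref{sc:4.5}.

Fix a time horizon $t_0$. The letter $C$ denotes constants that may change from line to line, but do not depend on $N$, on $t\le t_0$, on the vertex or on the configuration.

We use the entropy inequality \cite[Appendix 1.8]{kl}: $\E_\mu[Y]\le H(\mu|\nu)+\log\E_\nu[e^Y]$ for $Y\ge0$. It has the following consequence:
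\begin{equation}\label{eq:sg}
 \text{if }\ \nu(|Y|>r)\le2e^{-r^2/b}\ \text{ for all }r>0,\quad\text{then}\quad\E_\mu[Y^2]\le2b\,\big(H(\mu|\nu)+\log3\big).
\end{equation}
This is because the tail bound gives $\E_\nu[e^{Y^2/2b}]\le1+\int_0^\infty e^y\,2e^{-2y}\,\mathrm dy=3$.

Let $\Omega_N^A=\{\omega:\sum_v\omega_v\le AN\}$.

\begin{lemma}\label{lm:init}
There is a constant $A$ such that, if $H_N(0)=o(N)$, then $\mu^N(\Omega_N^A)\to1$ and the conditioned measure $\mu'=\mu^N(\,\cdot\,|\Omega_N^A)$ satisfies $H(\mu'|\tilde\nu_0^N)=o(N)$.
\end{lemma}

\begin{proof}
By \eqref{eq:exp} and Markov's inequality we can choose $A$ so that $\nu_0^N(\Omega_N\setminus\Omega_N^A)\le e^{-N}$. Let $p=\mu^N(\Omega_N^A)$. The entropy inequality with $Y=N\mathbf 1\{\omega\notin\Omega_N^A\}$ gives $N(1-p)\le H_N(0)+\log2$, so $p\to1$. If $\mu''$ is $\mu^N$ conditioned on the complement of $\Omega_N^A$, then
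\[ H_N(0)=pH(\mu'|\nu_0^N)+(1-p)H(\mu''|\nu_0^N)+p\log p+(1-p)\log(1-p)\ge pH(\mu'|\nu_0^N)-\log2 . \]
Hence $H(\mu'|\nu^N_0)=o(N)$. Finally, by \eqref{eq:one} and \eqref{eq:pos}, uniformly on $\Omega_N^A$,
\[ \bigg|\log\frac{\nu_0^N(\omega)}{\tilde\nu_0^N(\omega)}\bigg|\le C\sum_{v=(x,\pm1)}(1+\omega_v)\,|\rho_0(x/N)-\rho_0(z_v)|=o(N).\qedhere \]
\end{proof}

The conditioning changes the law of the process by $o(1)$ in total variation, and the random variable in Theorem \ref{tm:1} is bounded. Since the number of particles is conserved, we may assume from now on that
\begin{equation}\label{eq:wlog}
 \tH(0)=o(N)\qquad\text{and}\qquad\mu_t^N(\Omega_N^A)=1\ \text{ for all }t .
\end{equation}
The process is now a finite Markov chain. The support of $\mu_t^N$ is the same for all $t>0$ and is closed under jumps. Thus $\tH$ is continuous on $[0,t_0]$ and continuously differentiable on $(0,t_0]$.

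\subsection{Bounding $\partial_t\tH(t)$}\label{sc:4.2}

The Stein kernel of $\nu_\varrho^1$ is
\[ w_\varrho(k)=\frac{1}{\nu^1_\varrho(k)}\,\partial_\varrho\sum_{j>k}\nu^1_\varrho(j),\qquad k\in\mathbb N_0 . \]
It is the rate at which a particle must be added to $k$ existing ones in order to move $\nu^1_\varrho$ at unit speed in $\varrho$.

\begin{lemma}\label{lm:stein}
Let $\varrho\in[K_1,K_2]$. For every finitely supported $h:\mathbb N_0\to\mathbb R$,
\begin{equation}\label{eq:stein}
 \partial_\varrho\sum_kh(k)\,\nu^1_\varrho(k)=\sum_kw_\varrho(k)\big(h(k+1)-h(k)\big)\nu^1_\varrho(k).
\end{equation}
Moreover $\sum_kw_\varrho(k)\nu^1_\varrho(k)=1$ and $g(k+1)\,|w_\varrho(k)|\le C(k+1)$.
\end{lemma}

\begin{proof}
To get \eqref{eq:stein}, differentiate the identity
\[ \sum_kh(k)\,\nu^1_\varrho(k)=h(0)+\sum_k\big(h(k+1)-h(k)\big)\sum_{j>k}\nu^1_\varrho(j). \]
By \eqref{eq:one} and \eqref{eq:exp} we may also differentiate term by term when $h(k)=k$, and this shows that $w_\varrho$ has mean $1$. Next, by \eqref{eq:one},
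\[ g(k+1)\,w_\varrho(k)=\Phi'(\varrho)\sum_{i\ge0}(k+1+i-\varrho)\,\frac{\Phi(\varrho)^i}{g(k+2)\cdots g(k+1+i)} . \]
As $g$ is nondecreasing, the denominator is at least $g(i)!$. So the absolute value of the right hand side is at most $\Phi'(\varrho)\,Z(\Phi(\varrho))\,(k+1+2\varrho)$.
\end{proof}

Fix $t\in(0,t_0]$, let $\tE$ denote expectation under $\tilde\nu^N_t$, and put
\[ f=\frac{\mathrm d\mu_t^N}{\mathrm d\tilde\nu_t^N},\qquad f_v(\omega)=f(\omega+\delta_v),\qquad s_v=\Phi(\rho(t,z_v)),\qquad\Delta_v=\sum_{y:\,y\to v}(s_y-s_v). \]
The function $f$ has finite support. The first identity in \eqref{eq:one} gives, for any $F$,
\begin{equation}\label{eq:shift}
 \tE[Ff_v]=\Em\Big[\frac{g(\omega_v)}{s_v}\,F(\omega-\delta_v)\Big],
\end{equation}
where the integrand on the right is $0$ if $\omega_v=0$. Define the Dirichlet form and the coefficients
\[ D=\sum_{v\to y}s_v\,\tE\Big[\big(\sqrt{f_y}-\sqrt{f_v}\big)^2\Big],\qquad u_v(k)=N^2\Delta_v-\partial_t\rho(t,z_v)\,w_{\rho(t,z_v)}(k). \]
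When no argument is shown, $u_v$ means $u_v(\omega_v)$.

\begin{lemma}\label{lm:yau}
$\displaystyle\partial_t\tH(t)\le-N^2D+\sum_v\tE\big[u_v\,(f_v-f)\big]$.
\end{lemma}

\begin{proof}
By the forward equation,
\begin{equation}\label{eq:der}
 \partial_t\tH(t)=N^2\,\Em[L_N\log f]-\sum_\omega f(\omega)\,\partial_t\tilde\nu_t^N(\omega).
\end{equation}
For the first term use \eqref{eq:shift} and the inequality $a\log(b/a)\le b-a-(\sqrt b-\sqrt a)^2$, whose left hand side is read as $0$ when $a=0$:
\[ \Em[L_N\log f]=\sum_{v\to y}s_v\,\tE\Big[f_v\log\frac{f_y}{f_v}\Big]\le-D+\sum_{v\to y}s_v\,\tE[f_y-f_v]. \]
Two arrows enter and two leave each vertex. Hence the last sum equals $\sum_v\Delta_v\tE[f_v]$, and $\sum_v\Delta_v=0$. The last sum is therefore $\sum_v\Delta_v\tE[f_v-f]$. For the second term of \eqref{eq:der}, the product rule and \eqref{eq:stein} in each coordinate give
\[ \sum_\omega f(\omega)\,\partial_t\tilde\nu_t^N(\omega)=\sum_v\partial_t\rho(t,z_v)\,\tE\big[w_{\rho(t,z_v)}(\omega_v)\,(f_v-f)\big].\qedhere \]
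\end{proof}

\subsection{Averaging of the environment and the replacement}\label{sc:4.3}

By \textbf{(T)}, $\Delta_v$ vanishes off the centres, and on a centre it is a second difference of $\Phi(\rho(t,\cdot))$ with step $1/T_N$. So for $v=(x,\pm1)$, Taylor's theorem and \eqref{eq:pde} give
\begin{equation}\label{eq:taylor}
 N^2\Delta_v=c_x\,\frac{N^2}{\kappa T_N^2}\,\partial_t\rho(t,\xi_v)\qquad\text{for some $\xi_v$ within $1/T_N$ of $z_v$.}
\end{equation}
In particular $N^2|\Delta_v|\le C$. Together with \textbf{(LG)} and Lemma \ref{lm:stein} this yields
\begin{equation}\label{eq:u}
 g(k+1)\,|u_v(k)|\le C(k+1).
\end{equation}
The mean of $u_v$ is $m_v=\tE[u_v]=N^2\Delta_v-\partial_t\rho(t,z_v)$. With the vertices ordered as in \eqref{eq:path}, let
\[ \varepsilon_N(t)=\frac1N\max_{i\le n}|m_{v_1}+\dots+m_{v_i}| . \]

\begin{lemma}\label{lm:env}
We have $\varepsilon_N(t)\le C$, and $\varepsilon_N(t)\to0$ as $N\to\infty$ for each $t\in(0,t_0]$.
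\end{lemma}

\begin{proof}
The first claim holds because $|m_v|\le C$. For fixed $t$, \eqref{eq:taylor}, \eqref{eq:env} and \eqref{eq:pos} give
\[ m_{(x,\pm1)}=(\kappa c_x-1)\,\partial_t\rho(t,x/N)+o(1), \]
uniformly in $x$. The smooth function $\partial_t\rho(t,\cdot)$ has bounded variation. So by Abel summation and \eqref{eq:env}, the partial sums of $m_v$ along either lane are uniformly $o(N)$.
\end{proof}

Now define
\[ M=\max_{i\le n}|u_{v_1}+\dots+u_{v_i}|,\qquad G=\sum_v\Big(\frac{g(\omega_v)}{s_v}-1\Big). \]
The next lemma is the only replacement in the proof.

\begin{lemma}[Summation by parts]\label{lm:sbp}
\[ \sum_v\tE\big[u_v\,(f_v-f)\big]\le N^2D+C+\frac CN\,\Em\big[M^2+G^2\big]. \]
\end{lemma}

It is proved in Section \ref{sc:5}, using only \eqref{eq:shift}, \eqref{eq:u}, the assumptions on $g$ and the bound on the number of particles.

\subsection{Bounding $\tH(t)$}\label{sc:4.4}

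\begin{lemma}\label{lm:conc}
Let $X_v=X_v(\omega_v)$ satisfy $\tE[X_v]=0$ and $|X_v|\le C(1+\omega_v)$. Then $S=\max_{i\le n}|X_{v_1}+\dots+X_{v_i}|$ satisfies
\[ \Em[S^2]\le CN\big(1+\tH(t)\big). \]
\end{lemma}

\begin{proof}
By \eqref{eq:exp} and $e^y\le1+y+y^2e^{|y|}$, there are constants $\lambda_0,C_1>0$ such that $\tE[e^{\lambda X_v}]\le e^{C_1\lambda^2}$ for $|\lambda|\le\lambda_0$. The $X_v$ are independent under $\tilde\nu^N_t$. Doob's maximal inequality for the submartingales $\exp(\pm\lambda(X_{v_1}+\dots+X_{v_i}))$ gives
\[ \tilde\nu_t^N(S>r)\le2\exp\big(2NC_1\lambda^2-\lambda r\big),\qquad0<\lambda\le\lambda_0 . \]
On $\Omega_N^A$ we have $S\le C_2N$ for a constant $C_2$. Let $c=\min\{\lambda_0/C_2,\,1/(4C_1)\}$, and for $r\le C_2N$ take $\lambda=cr/N$. This shows that $Y=S\,\mathbf 1_{\Omega_N^A}$ satisfies $\tilde\nu^N_t(Y>r)\le2e^{-cr^2/(2N)}$ for all $r>0$. Since $Y=S$ almost surely under $\mu_t^N$, the claim follows from \eqref{eq:sg}.
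\end{proof}

\begin{proposition}\label{pr:ent}
Under \eqref{eq:wlog}, for all $t\le t_0$,
\[ \tH(t)\le C\Big(\tH(0)+1+N\int_0^{t_0}\varepsilon_N(r)^2\,\mathrm dr\Big)=o(N). \]
\end{proposition}

\begin{proof}
Lemma \ref{lm:conc} applies to $X_v=g(\omega_v)/s_v-1$ by \textbf{(LG)}, and then $|G|\le S$. It applies to $X_v=u_v-m_v$ by \eqref{eq:u} and $g(k+1)\ge g(1)$, and then $M\le S+N\varepsilon_N(t)$. Combining these bounds with Lemmas \ref{lm:yau} and \ref{lm:sbp},
\[ \partial_t\tH(t)\le C+\frac CN\,\Em[M^2+G^2]\le C\big(1+\tH(t)+N\varepsilon_N(t)^2\big). \]
Gronwall's inequality gives the stated bound. The integral in it tends to $0$ by Lemma \ref{lm:env} and dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{tm:1}}\label{sc:4.5}

We use the bounded differences inequality \cite{mcd}: if a function $Y$ of $n$ independent variables changes by at most $d$ whenever one variable is changed, then $\mathbb P(|Y-\E Y|>r)\le2\exp(-2r^2/(nd^2))$.

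\begin{proof}[Proof of Theorem \ref{tm:1}]
Fix $t\le t_0$ and let $Y_N=\frac1N\sum_j\phi(j/N)\psi(\tau_j\omega)$. Changing one occupation number changes $Y_N$ by at most $C/N$, where $C$ now also depends on $\phi$ and $\psi$. The bounded differences inequality under $\tilde\nu^N_t$, \eqref{eq:sg} and Proposition \ref{pr:ent} give
\[ \Em\Big[\big(Y_N-\tE[Y_N]\big)^2\Big]\le\frac CN\big(1+\tH(t)\big)\to0 . \]
By \eqref{eq:one}, the map $\varrho\mapsto\nu^1_\varrho$ is Lipschitz in total variation on $[K_1,K_2]$. Since $\psi$ is a bounded cylinder function and $\rho(t,\cdot)$ is continuous, \eqref{eq:pos} implies that $\tE[\psi(\tau_j\omega)]-\E_{\nu_{\rho(t,j/N)}}[\psi]\to0$ uniformly in $j$. So up to $o(1)$, $\tE[Y_N]$ is a Riemann sum for the continuous function $x\mapsto\phi(x)\,\E_{\nu_{\rho(t,x)}}[\psi]$, and it converges to the integral in the theorem.
\end{proof}

\section{Summation by parts}\label{sc:5}

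\begin{proof}[Proof of Lemma \ref{lm:sbp}]
Write $u_i$ and $f_i$ for $u_{v_i}$ and $f_{v_i}$. Let $U_i=u_1+\dots+u_i$ and $U=U_n$, so that $M=\max_i|U_i|$.

\textbf{Step 1.} We replace $f_v$ by its average over all vertices. By Abel summation, for every configuration,
\[ \sum_{i=1}^nu_i\,(f_i-f)=\sum_{i=1}^{n-1}\Big(U_i-\frac inU\Big)(f_i-f_{i+1})+\frac Un\sum_{i=1}^n(f_i-f). \]
Let $s_*=\Phi(K_1)$. The $i$-th term of the first sum on the right is at most
\[ 2M\,\big|\sqrt{f_i}-\sqrt{f_{i+1}}\big|\,\big(\sqrt{f_i}+\sqrt{f_{i+1}}\big)\le s_*N^2\big(\sqrt{f_i}-\sqrt{f_{i+1}}\big)^2+\frac{2M^2}{s_*N^2}\,(f_i+f_{i+1}). \]
The pairs $\{v_i,v_{i+1}\}$ are distinct edges of the graph, and $s_v\ge s_*$ for all $v$. Summing over $i$ and taking expectations, we obtain
\begin{equation}\label{eq:step1}
 \sum_v\tE\big[u_v\,(f_v-f)\big]\le N^2D+\frac4{s_*N^2}\sum_v\tE[M^2f_v]+\frac1n\sum_v\tE\big[U(f_v-f)\big].
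\end{equation}

\textbf{Step 2.} We bound the effect of removing one particle. Put $\gamma_v=g(\omega_v)/s_v$. Let $d_v=|u_v(\omega_v-1)-u_v(\omega_v)|$ if $\omega_v\ge1$, and $d_v=0$ otherwise. Removing a particle from $v$ changes each $U_i$, and hence $M$, by at most $d_v$. For $k\ge1$, \eqref{eq:u} and the monotonicity of $g$ give
\[ g(k)\,|u_v(k-1)-u_v(k)|\le g(k)\,|u_v(k-1)|+g(k+1)\,|u_v(k)|\le Ck . \]
Hence $\gamma_vd_v\le C\omega_v$, and also $d_v\le C\omega_v$ because $g(k)\ge g(1)$. By \textbf{(LG)}, $\gamma_v\le C\omega_v$. Therefore on $\Omega_N^A$,
\begin{equation}\label{eq:step2}
 \sum_v\gamma_v\le CN,\qquad\sum_v\gamma_vd_v\le CN,\qquad\sum_v\gamma_vd_v^2\le CN^2 .
\end{equation}

\textbf{Step 3.} We return to the measure $\mu^N_t$, which is supported on $\Omega_N^A$. By \eqref{eq:shift} and \eqref{eq:step2},
\[ \sum_v\tE[M^2f_v]\le\Em\Big[\sum_v\gamma_v\,(M+d_v)^2\Big]\le CN\,\Em[M^2]+CN^2 . \]
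In the same way, since $\sum_v(\gamma_v-1)=G$ and $|U|\le M$,
\[ \sum_v\tE\big[U(f_v-f)\big]\le\Em\Big[\sum_v\big(\gamma_v\,(U+d_v)-U\big)\Big]\le\Em[UG]+CN\le\Em[M^2+G^2]+CN . \]
Substituting these two bounds into \eqref{eq:step1}, with $n=2N$, proves the lemma.
\end{proof}

\end{document}
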